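\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{Braneworld Cosmological Perturbations\\ without the Gradient Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive the exact second order action for scalar cosmological perturbations of the two-brane system, with any number of bulk and brane scalar fields, on a general spatially flat background. Under one pointwise nondegeneracy condition, all constraints are solved locally. For $N$ bulk scalars there remain $N+1$ gauge invariant wave fields with canonical kinetic terms, coupled to the brane fields. They contain the radion and all scalar Kaluza-Klein modes. As an application, we give the exact action for brane inflation with dark radiation and for the born-again braneworld.
\end{abstract}

\section{Introduction}

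If our universe is a brane, the fluctuations generated during inflation are five-dimensional. They involve the inflaton, the distance between the branes (the radion), and an infinite tower of Kaluza-Klein (KK) modes. To quantize them, one needs an action from which the gauge freedom and the constraints have been removed.

Soda and Kanno~\cite{SK} obtained such an action for the Randall-Sundrum two-brane model~\cite{RS} at low energies. They replaced the bulk by a 4-dimensional two-field theory using the gradient expansion~\cite{KS}, and reduced its second order action to an adiabatic and an entropy mode. The 4-dimensional problem is now well understood for any number of fields~\cite{multi}, beyond linear order~\cite{nonlinear}, and in exactly solvable cases~\cite{PR}. The gradient expansion, however, discards the propagating KK modes and fails at high energies.

Five-dimensional reductions are known for special backgrounds. An empty bulk has a master variable~\cite{master,KI} with a known bulk action~\cite{He}. For an anti-de Sitter bulk, the equations coupling it to brane matter are known~\cite{Cardoso}, and the coupled action was found in the slow-roll approximation~\cite{YK,KMRWH}. With a bulk scalar field, the general perturbation equations form a constrained system~\cite{vdB}. They have been reduced for separable~\cite{sep} and static~\cite{JRR} backgrounds. The closest result for a generic time-dependent background is Brizuela's extension~\cite{Brizuela} of Moncrief's Hamiltonian reduction~\cite{Moncrief}. It treats a massless scalar in 4-dimensional spherical symmetry, without branes. Its equations contain up to six radial derivatives before simplification, and the zeros of its denominator were left undetermined.

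In this paper, we carry out the reduction for a general time-dependent two-brane background with flat spatial sections. We assume neither low energy, slow roll nor separability, and the potentials are arbitrary. To our knowledge, both the bulk action and the brane terms are new in this generality. The method rests on a familiar fact: 3-dimensional gravity has no local degrees of freedom, as is clearest in its first order form~\cite{Witten}. As an application, we treat brane inflation and the born-again braneworld~\cite{KSS}.

\section{Inflating Braneworlds}

We set $\kappa^2=1$ and work on the region between the branes. The action is
\begin{align}
S={}&\int d^5x\sqrt{-g}\left[\tfrac12R-\tfrac12G_{IJ}(\phi)\,\partial\phi^I\partial\phi^J-U(\phi)\right]\nonumber\\
&+\sum_{\oplus,\ominus}\int d^4x\sqrt{-h}\left[K-\tfrac12\gamma_{ij}(\phi,\chi)\,\partial\chi^i\partial\chi^j-\mu(\phi,\chi)\right].
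\label{S5}
\end{align}
Here $I=1,\dots,N$, the metrics $G$ and $\gamma$ are positive, and each brane has its own $\chi$, $\gamma$ and $\mu$. The $Z_2$ orbifold action is $2S$, so our brane energy densities are half the usual ones.

The background is any smooth solution of the form
\begin{equation}
ds^2=q_{ab}\,dx^adx^b+\alpha^2(t,y)\,d\vec x^{\,2},\qquad \phi=\phi(t,y),\qquad\chi=\chi(t),
\end{equation}
where $x^a=(t,y)$ and the branes are at fixed $y$. Put $\beta=\ln\alpha$ and
\begin{equation}
W=\tfrac1{12}(\partial\phi)^2-\tfrac16U-(\partial\beta)^2 .
\end{equation}
The junction condition $\partial_n\beta=\rho/3$ gives the Friedmann equation
$H^2=\rho^2/9+U/6-(\partial\phi)^2/12+W$. Thus $W$ is the dark radiation. It is proportional to the bulk Weyl curvature and equals ${\cal C}/\alpha^4$ in an empty bulk.

Consider a comoving wavenumber $k\neq0$. We assume that, at each point of the bulk and the branes,
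\begin{equation}
{\cal D}\equiv\frac{k^2}{\alpha^2}+6W\neq0
\quad\hbox{or}\quad
(t,y)\mapsto(\beta,\phi)\ \hbox{has rank two}.
\label{cond}
\end{equation}
This holds for every $k\ne0$ if $W\ge0$. It also holds for every $k\neq0$ if a bulk field rolls in the sense that $d\alpha\wedge d\phi^I\neq0$. On any compact time interval, it holds for all sufficiently large $k$.

\section{Three-dimensional Reduction Method}

Take $\vec k$ along $x\equiv x_1$. The scalar modes are those invariant under the Euclidean group of the $(x_2,x_3)$ plane. They are therefore contained in the ansatz
\begin{equation}
ds^2=e^{-4\beta}d\hat s^2+e^{2\beta}(dx_2^2+dx_3^2),
\label{KK}
\end{equation}
where $\beta$ and the 3-metric $d\hat s^2$ now depend on $(t,y,x)$. One finds
\[
\sqrt{-g}R=\sqrt{-\hat g}\,[\hat R-6(\partial\beta)^2+4\hat\Box\beta],\qquad
\sqrt{-h}K=\sqrt{-\hat h}\,[\hat K-2\partial_{\hat n}\beta],
\]
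and the last terms cancel in (\ref{S5}). We obtain 3-dimensional Einstein gravity with $N+1$ scalars
\begin{equation}
\Phi=(\sqrt6\,\beta,\ \phi^I),\qquad V=e^{-4\beta}U .
\end{equation}
Their field space metric is $6\,d\beta^2+G$. We denote it by a centered dot, and write $vw^T$ for the map $Q\mapsto v\,(w\cdot Q)$.

The background is $d\hat s^2=\eta_{ab}e^ae^b+r^2dx^2$, with $r=\alpha^3$ and $\eta_{ab}e^ae^b=\alpha^4q_{ab}dx^adx^b$. From now on, indices $a,b=0,1$ refer to the frame $e^a$, and $\nabla$ is covariant with respect to this frame and the field space. We choose $e_0$ tangent to the branes. An overdot is the derivative along $e_0$. The outward normal is $n=\sigma e_1$ with $\sigma=\pm1$, and we write $\nabla_0n={\cal K}e_0$. Define
\begin{equation}
u_a=\nabla_a\ln r,\qquad p_a=\nabla_a\Phi,\qquad P_{ab}=p_a\cdot p_b,\qquad P=P^a{}_a .
\end{equation}
The background equations that we use are
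\begin{equation}
\nabla_au_b+u_au_b=-P_{ab}+\eta_{ab}\left(\tfrac12P-V\right),\qquad
\nabla^ap_a+u^ap_a=\partial V ,
\label{bg}
\end{equation}
where $\partial V$ is the field space gradient. Two combinations will be central:
\begin{equation}
m=\frac{k^2}{r^2}-u^au_a+\tfrac12P-V=\frac{\cal D}{\alpha^4},\qquad
\Delta=m^2+P_{00}P_{11}-P_{01}^2 .
\label{Delta}
\end{equation}
By the Cauchy-Schwarz inequality, (\ref{cond}) is equivalent to $\Delta>0$.

\section{First Order Action for Two-brane System}

With a triad $E^A$ and an independent connection $\Omega^{AB}$ of curvature $R^{AB}$, the gravitational action is
\begin{align}
S_g={}&\int\left(E^2\wedge R^{01}-E^0\wedge R^{21}+E^1\wedge R^{20}\right)\nonumber\\
&+\int_{\rm branes}\left(E^2\wedge\Omega^{01}-E^0\wedge\Omega^{21}\right).
\end{align}
Varying $\Omega^{20}$ on a brane makes the pullback of $E^1$ vanish, and the last integral then becomes the Gibbons-Hawking term. The action is invariant under diffeomorphisms tangent to the branes, and under Lorentz transformations which fix $E^1$ there.

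We choose the triad so that $E^0$ and $E^1$ have no $dx$ component, and write
\begin{equation}
E^2=A+B\,dx,\qquad \Omega^{01}=\omega+w\,dx,\qquad \Omega^{2a}=c^a+X^adx .
\end{equation}
Here $A$, $\omega$ and $c^a$ are one-forms on the $(t,y)$ strip. Below, $d$ acts on this strip and a prime denotes $\partial_x$. Total $x$-derivatives are always dropped. With the brane fields in Hamiltonian form, the full action per unit transverse area is
\begin{align}
S={}&\int dx\int(L_g+L_m)\nonumber\\
&+\sum_{\oplus,\ominus}\int dx\int\Big[\pi_i\,d\chi^i+(\sigma X^1-{\cal H})E^0-\Big(\sigma w+\frac{\pi_i\chi^{i\prime}}{B}\Big)A\Big].
\label{S1}
\end{align}
The terms in it are
\begin{align}
L_g={}&-dw\wedge A-dX^0\wedge E^1+dX^1\wedge E^0+(A'-dB+X_aE^a)\wedge\omega\nonumber\\
&-B\,c^0\wedge c^1+s^0\wedge c^1+c^0\wedge s^1,\label{Lg}\\
L_m={}&B\,E^0\wedge E^1\Big[-\tfrac12\eta^{ab}E_a(\Phi)\cdot E_b(\Phi)-\frac{\Phi'\cdot\Phi'}{2B^2}-V\Big],\\
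{\cal H}={}&e^{-2\beta}\Big(\frac{\gamma^{ij}\pi_i\pi_j}{2B}+B\mu\Big)+\frac{e^{2\beta}}{2B}\gamma_{ij}\chi^{i\prime}\chi^{j\prime}.
\label{H}
\end{align}
Here $E_a$ are the dual vector fields and
\[
s^a=X^aA-E^{a\prime}-w\,\varepsilon^a{}_bE^b,\qquad
\varepsilon^0{}_1=\varepsilon^1{}_0=1,\quad \varepsilon^0{}_0=\varepsilon^1{}_1=0 .
\]
Eliminating $c^a=s^a/B$ turns the second line of (\ref{Lg}) into $s^0\wedge s^1/B$.

The useful property of (\ref{S1}) is that $E^a$, $A$ and $\omega$ carry no $t$ or $y$ derivative. On the background, $B=r$, $X^a=ru^a$ and $A=w=0$, and the junction conditions are
\begin{equation}
ru_n={\cal H},\qquad rp_n=-\partial{\cal H},\qquad {\cal K}=\partial{\cal H}/\partial B .
\label{jc}
\end{equation}

\section{Cosmological Perturbations}

\subsection{Second order Lagrangian}

On perturbations $\partial_x^2=-k^2$, so $\partial_x$ is invertible. A diffeomorphism along $x$ sets $B=r$. This determines its parameter algebraically, so no equation is lost by imposing it in the action~\cite{MST}. Let $Q$ be the perturbation of $\Phi$ in normal coordinates, and put
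\begin{equation}
E^a=e^a+\theta^a{}_be^b,\qquad \delta X^a=r\,(Y^a-j^a),\qquad j_a=p_a\cdot Q .
\end{equation}
For $2\times2$ matrices we write
\[
\langle M,\theta\rangle=\tr M\,\tr\theta-\tr(M\theta),\qquad
(u\otimes v)^a{}_b=u^av_b,\qquad(\nabla v)^a{}_b=\nabla_bv^a .
\]

The perturbation of $\omega$ is a Lagrange multiplier. It gives
\begin{equation}
A'_b=-\delta X_b-ru_c\theta^c{}_b ,
\label{A}
\end{equation}
and is itself fixed by the bulk equation for $A$. We first take $w=0$. Use (\ref{A}) and the identity $\theta^2=\theta\,\tr\theta-\det\theta$. Omitting the factor $e^0\wedge e^1$, the second order terms are
\begin{align}
L_g={}&r\Big(\frac{k^2}{r^2}-u^au_a\Big)\det\theta-\langle\nabla\delta X+u\otimes\delta X,\theta\rangle,\\
L_m={}&r\Big[-\tfrac12\Pi^a\cdot\Pi_a-\langle p\otimes\nabla Q,\theta\rangle-\tr\theta\ \partial V\cdot Q
+\left(\tfrac12P-V\right)\det\theta\nonumber\\
&\quad-\frac{A'_aj^a}{r}-\tfrac12Q\cdot\Big(\frac{k^2}{r^2}+{\cal M}\Big)Q\Big].
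\end{align}
Here $(p\otimes\nabla Q)^a{}_b=p^a\cdot\nabla_bQ$ and
\begin{equation}
\Pi_a=\nabla_aQ-\theta^b{}_ap_b,\qquad
{\cal M}_{MN}=V_{;MN}-{\cal R}_{MKNL}\,p^{Ka}p^L_a ,
\end{equation}
with ${\cal R}_{MKNL}$ the curvature of the field space. In the sum, the term $\langle p\otimes\nabla Q,\theta\rangle$ cancels. Eliminating $\partial V$ with (\ref{bg}), we get $L_g+L_m=r{\cal L}$, where
\begin{align}
{\cal L}={}&-\tfrac12\Pi^a\cdot\Pi_a+m\det\theta-\theta^{ab}\Sigma_{ab}\cdot Q-\langle{\sf Y},\theta\rangle\nonumber\\
&+(Y^a-j^a)j_a-\tfrac12Q\cdot\Big(\frac{k^2}{r^2}+{\cal M}\Big)Q
\label{L2}
\end{align}
and
\begin{equation}
\Sigma_{ab}=\nabla_ap_b+p_au_b-\eta_{ab}u^cp_c,\qquad
{\sf Y}=\nabla Y+u\otimes Y+Y\otimes u .
\label{Sigma}
\end{equation}

\subsection{Gauge invariant variables}

Three gauge functions remain in the bulk. A boost $\lambda$ leaves $Q$ and $A$ unchanged and produces the perturbation
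\begin{equation}
w=\lambda',\qquad Y^a=-\lambda\,\varepsilon^a{}_bu^b,\qquad\theta^a{}_b=-\lambda\,\varepsilon^a{}_b .
\label{boost}
\end{equation}
A diffeomorphism $\xi^A$, combined with a Lorentz transformation $L^{AB}$, acts by
$\delta E^A=D\xi^A+L^A{}_BE^B$ and $\delta\Omega^{AB}=\iota_\xi R^{AB}-DL^{AB}$. It preserves $B=r$, $E^a_x=0$ and $w=0$ if
\[
\xi^{2\prime}=-ru_a\xi^a,\qquad L^{2a}=\xi^{a\prime}/r-u^a\xi^2,\qquad L^{ab}=u^a\xi^b-u^b\xi^a .
\]
Then (\ref{bg}) gives
\[
\delta X^a=\xi^b\nabla_b(ru^a)-L^{2a\prime}-ru_bL^{ba}=r\,(m\xi^a-P^a{}_b\xi^b).
\]
Hence the perturbation produced by $\xi^a$ is
\begin{gather}
Q=\xi^ap_a,\qquad Y^a=m\xi^a,\nonumber\\
\theta^a{}_b=\nabla_b\xi^a+u^a\xi_b-\xi^au_b,\qquad \Pi_b=\xi^a\Sigma_{ab}.
\label{diffeo}
\end{gather}

We now trade $(Q,Y,w)$ for $(Z,\xi,\lambda)$ through
\begin{gather}
w=\lambda',\qquad Q=Z+\xi^ap_a,\qquad Y^a=\hat Y^a+m\xi^a-\lambda\,\varepsilon^a{}_bu^b,\label{split}\\
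\hat Y^a\equiv\varepsilon^a{}_b\,p^b\cdot Z .\label{gauge}
\end{gather}
Eliminating $\lambda$ and $Z$ leaves an algebraic equation for $\xi$ with matrix $m\delta^a_b-\varepsilon^a{}_cP^c{}_b$, whose determinant is $\Delta$. The change of variables is therefore invertible, and $Z$ is gauge invariant. It satisfies
\begin{equation}
(m+F)Z=mQ-p_a(Y^a+\lambda\,\varepsilon^a{}_bu^b),\qquad F\equiv p_1p_0^T-p_0p_1^T .
\label{Z}
\end{equation}

\subsection{Bulk constraints}

We evaluate (\ref{L2}) at $Q=Z$ and $Y=\hat Y$. Introduce null components $v_\pm=(v_0\pm v_1)/\sqrt2=-v^\mp$. Then $\hat Y_\pm=\mp j_\pm$, so that $\hat Y^aj_a=0$, and
\begin{gather*}
\Sigma_{\pm\pm}=\nabla_\pm p_\pm+u_\pm p_\pm,\qquad
\Sigma_{\pm\mp}=\nabla_+p_--u_\pm p_\mp,\\
{\sf Y}^\mp{}_b=\pm(\nabla_b+u_b)j_\pm-u_\pm\hat Y_b,\qquad
2\nabla_+p_-=-\partial V-u_+p_--u_-p_+ .
\end{gather*}
The terms of (\ref{L2}) containing $\theta$ become
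\begin{equation}
\theta^b{}_+\,{\sf C}_{bc}\,\theta^c{}_-
-\theta^b{}_+\,p_b\cdot(2\nabla_-Z+u_-Z)+\theta^b{}_-\,\Xi_b\cdot Z ,
\label{aux}
\end{equation}
where $b,c$ run over $+,-$ and
\begin{gather}
{\sf C}=\begin{pmatrix}P_{++}&P_{+-}+m\\P_{+-}-m&P_{--}\end{pmatrix},\nonumber\\
\Xi_+=2\nabla_+p_++3u_+p_+,\qquad \Xi_-=-\partial V-3u_-p_+ .
\label{Xi}
\end{gather}
The choice (\ref{gauge}) has removed all derivatives of $Z$ from the coefficient of $\theta^b{}_-$. For this reason, eliminating $\theta$ will not change the kinetic term.

Since $\det{\sf C}=\Delta$, the equations for $\theta$ have the unique solution
\begin{equation}
\theta^c{}_-=({\sf C}^{-1})^{cb}\,p_b\cdot(2\nabla_-Z+u_-Z),\qquad
\theta^b{}_+=-({\sf C}^{-1})^{cb}\,\Xi_c\cdot Z .
\label{theta}
\end{equation}
Using $F=p_+p_-^T-p_-p_+^T$, we find $({\sf C}^{-1})^{\pm b}p_b=\mp(m-F)p_\mp/\Delta$. Thus (\ref{aux}) equals $Z\cdot\Gamma(2\nabla_-Z+u_-Z)$, with
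\begin{equation}
\Gamma=\frac{T\,(m+F)}{\Delta},\qquad T=\Xi_-\,p_+^T-\Xi_+\,p_-^T .
\label{Gamma}
\end{equation}

\subsection{Junction conditions and the reduced action}

The functions $\xi^a$ and $\lambda$ drop out of the bulk equations, but their values on the branes matter. The component $\xi^0$ is removed there by a diffeomorphism tangent to the branes, which is a symmetry of (\ref{S1}). We define $\delta\chi$ and $\delta\pi$ in this gauge. On each brane we then write
\begin{equation}
\xi^a=\zeta n^a,\qquad \lambda=-\sigma\Lambda,\qquad Q=Z+\zeta p_n .
\label{onbrane}
\end{equation}
The quantity $\zeta$ is the bending of the brane.

In (\ref{S1}), the brane values of $A_0$ and $\theta^0{}_0$ are Lagrange multipliers. The first gives
\begin{equation}
\Lambda=\pi_i\,\delta\chi^i/r .
\label{c1}
\end{equation}
The second gives $\sigma\,\delta X^1=\delta{\cal H}$, in which the terms in $Q$ cancel by (\ref{jc}). Since $Y_n=\hat Y_n+m\zeta-u_0\Lambda$, it reads
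\begin{equation}
m\zeta+\hat Y_n=\varrho\equiv\frac1r\left[\Big(\frac{\partial{\cal H}}{\partial\chi^i}+u_0\pi_i\Big)\delta\chi^i+\dot\chi^i\,\delta\pi_i\right].
\label{c2}
\end{equation}
Here $\hat Y_n=-\sigma\,p_0\cdot Z$. Equation (\ref{c2}) determines $\zeta$ where $m\ne0$. Near a zero of $m$, the condition $\Delta>0$ implies $p_0\neq0$, and (\ref{c2}) determines the brane value of $p_0\cdot Z$ instead.

It remains to find how $\zeta$ and $\Lambda$ enter the bulk part $S_B$ of the second order action. Let $g$ solve the linearized bulk equations. The variation of $S_B$ at $g$ in a direction $f$ is then a surface term. From (\ref{Lg}) and (\ref{L2}), its integrand is
\begin{equation}
\Theta(f,g)=-r\left[Q_f\cdot(\Pi_g)_n+(Y_f)_n\,(\theta_g)^0{}_0-Y_f^0\,n_a(\theta_g)^a{}_0\right]+\sigma w_f(A_g)_0 .
\end{equation}
Because $S_B$ is quadratic,
\begin{equation}
S_B[f+g]=S_B[f]+\sum_{\oplus,\ominus}\int dx\int e^0\,\Theta(f+\tfrac12g,\,g).
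\end{equation}
We apply this twice, starting from the configuration of Section 5.3. The last term of $\Theta$ vanishes both times.

First we add (\ref{diffeo}). On the brane it has $\Pi_n=\zeta\Sigma_{nn}$, $\theta^0{}_0={\cal K}\zeta$ and $n_a\theta^a{}_0=\dot\zeta-u_0\zeta$. It contributes
\[
-r\left[\zeta\,\Sigma_{nn}\cdot(Z+\tfrac12\zeta p_n)+{\cal K}\zeta\,(\hat Y_n+\tfrac12m\zeta)-\hat Y^0(\dot\zeta-u_0\zeta)\right].
\]
Next we add (\ref{boost}). It has $\Pi_n=-\Lambda p_0$, $\theta^0{}_0=0$, $n_a\theta^a{}_0=\Lambda$ and $Y^0=u_n\Lambda$. It contributes
\[
r\Lambda\left(p_0\cdot Q+\hat Y^0+\tfrac12u_n\Lambda\right).
\]
Finally, once (\ref{c1}) and (\ref{c2}) hold, the brane part of (\ref{S1}) is $\delta\pi_i\,\delta\dot\chi^i-{\cal H}_2$. Here ${\cal H}_2$ is the quadratic term in the Taylor expansion of (\ref{H}) in $(Q,\delta\chi,\delta\pi)$ at $B=r$.

Collecting these terms, we arrive at the main result of this paper. \emph{Under the condition (\ref{cond}), the exact second order action of each real Fourier mode of the scalar sector is}
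\begin{align}
S^{(2)}={}&\int e^0\wedge e^1\ r\Big[-\tfrac12\nabla^aZ\cdot\nabla_aZ+Z\cdot\Gamma\,(2\nabla_-Z+u_-Z)\nonumber\\
&\qquad-\tfrac12Z\cdot\Big(\frac{k^2}{r^2}+{\cal M}+2p^ap_a^T\Big)Z\Big]
+\sum_{\oplus,\ominus}\int e^0\,L_{\rm b},
\label{main}\\
L_{\rm b}={}&\delta\pi_i\,\delta\dot\chi^i-{\cal H}_2
+r\Big[\Lambda\left(p_0\cdot Q+\tfrac12u_n\Lambda\right)-\zeta\,\Sigma_{nn}\cdot\left(Z+\tfrac12\zeta p_n\right)\nonumber\\
&\qquad-{\cal K}\zeta\,\big(\hat Y_n+\tfrac12m\zeta\big)+\hat Y^0\big(\dot\zeta-u_0\zeta+\Lambda\big)\Big].
\label{Lb}
\end{align}
\emph{The matrix $\Gamma$ is given by (\ref{Gamma}). The quantities $\hat Y$, $Q$, $\Lambda$ and $\zeta$ are tied to $(Z,\delta\chi,\delta\pi)$ by the algebraic relations (\ref{gauge}) and (\ref{onbrane})--(\ref{c2}).}

We must check that no equation has been lost. We have restricted the second order part of (\ref{S1}) to configurations which satisfy the bulk and brane equations of $\theta$, $A$ and $\omega$. Every solution of the full problem is therefore a stationary point of (\ref{main}).

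For the converse, note that at such a configuration the variation of (\ref{S1}) involves only the variations of $Q$, $\delta X^a$, $w$, $\delta\chi$ and $\delta\pi$. These are free, apart from (\ref{c1}) and (\ref{c2}). Both relations can be maintained by adjusting the brane values of $w$ and $\delta X^1$. The variations of these two values do not appear in the surface terms, because they cancel between the two lines of (\ref{S1}). Hence a stationary point of (\ref{main}) solves all linearized bulk equations and junction conditions.

The metric is recovered from (\ref{theta}) and (\ref{A}) without any integration in $t$ or $y$. By (\ref{KK}), the curvature perturbation on a brane is $\psi=-\delta\beta$, where $\sqrt6\,\delta\beta$ is the first component of $Z+\zeta p_n$. On slices where a bulk or brane field $\varphi$ is uniform, it becomes $-\delta\beta+\dot\beta\,\delta\varphi/\dot\varphi$.

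\section{Properties of the Master Fields}

\subsection{Absence of Kaluza-Klein ghosts}

The kinetic matrix in (\ref{main}) is the positive field space metric, whatever the signs of the brane tensions. We show that the brane terms do not spoil this. A related well-posedness question for an empty bulk was studied in~\cite{Deffayet}.

Fix $k$ and a compact time interval on which $m\neq0$ at the branes. Take coordinates with $\partial_t$ timelike and the $t$-slices spacelike, and define
\begin{equation}
{\cal E}=\int dy\left(|\nabla_tZ|^2+|\nabla_yZ|^2+|Z|^2\right)+\sum_{\oplus,\ominus}\left(|\delta\chi|^2+|\delta\pi|^2\right).
\end{equation}
With $\hat Y^0=p_1\cdot Z$, introduce the shifted brane variables
\[
\delta\chi^i-\frac{\hat Y^0}{m}\dot\chi^i,\qquad
\delta\pi_i+\frac{\hat Y^0}{m}\Big(\frac{\partial{\cal H}}{\partial\chi^i}+u_0\pi_i\Big).
\]
They absorb the term $r\hat Y^0\dot\varrho/m$ into $\delta\pi_i\delta\dot\chi^i$, up to a total derivative and terms without derivatives. The only other derivative term on the branes has the form $Z\cdot{\sf b}\,\partial_tZ$, and we may take ${\sf b}$ antisymmetric. Extend ${\sf b}$ smoothly into the bulk. This term then becomes the bulk integral of $2\,\partial_yZ\cdot{\sf b}\,\partial_tZ$ plus terms with one derivative. A term linear in $\partial_tZ$ does not contribute to the canonical energy.

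The canonical energy $E$ is thus a positive form in the first derivatives of $Z$, plus lower order bulk terms and brane terms without derivatives. The brane values of $Z$ obey
\[
|Z|^2\le\int dy\,\big(\epsilon|\nabla_yZ|^2+C_\epsilon|Z|^2\big)
\]
for any $\epsilon>0$. So the sum of $E$ and a large multiple of the undifferentiated terms of ${\cal E}$, in the shifted variables, is equivalent to ${\cal E}$.

The derivative of this sum is bounded by a constant times ${\cal E}$. Indeed, $dE/dt$ comes only from the time dependence of the coefficients, and the brane fields obey first order equations whose sources are the brane values of $Z$. By Gronwall's inequality, every smooth solution satisfies
\begin{equation}
{\cal E}(t)\le C\,e^{C|t-t_0|}\,{\cal E}(t_0),
\end{equation}
where $C$ depends only on the background, the time interval and $k$. Growth is thus bounded uniformly in the KK level. Finite growth rates, such as that of an unstable radion, are still allowed.

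\subsection{Bulk inflaton model}

For $N=1$ the field space is a plane. Equation (\ref{bg}) implies
\[
r^{-2}\nabla_a(r^2m)=\nabla_a(\tfrac12P-V)+2P_{ab}u^b .
\]
Together with the expression for $\nabla_+p_-$ in Section 5.3, this gives
\begin{equation}
\tr T=2r^{-2}\nabla_+(r^2m),\qquad T-T^T=-2r^{-2}\nabla_+(r^2F).
\end{equation}
Let $J$ be the rotation by $\pi/2$, and write $m-F=\sqrt\Delta\,e^{\vartheta J}$. Then $\Gamma=T(m-F)^{-1}$ has antisymmetric part $J\nabla_+\vartheta$. After an integration by parts, its symmetric part contributes only to the mass matrix and the brane terms. With $Z=e^{\vartheta J}\tilde Z$, the bulk derivative terms become
\begin{equation}
(\nabla_+\tilde Z-\nabla_+\vartheta\,J\tilde Z)\cdot(\nabla_-\tilde Z+\nabla_-\vartheta\,J\tilde Z).
\label{mix}
\end{equation}
All derivative mixing between the two fields is therefore governed by one angle, with $\tan^2\vartheta=(P_{00}P_{11}-P_{01}^2)/m^2$.

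This also tests the calculation on time-dependent backgrounds. The choice (\ref{gauge}) depends on the orientation of $y$, while $\tilde Z$ does not, by (\ref{Z}). As required, (\ref{mix}) is invariant under the reflection $+\leftrightarrow-$, $\vartheta\to-\vartheta$.

\subsection{Static backgrounds}

Take $q_{ab}dx^adx^b=-e^{2\nu(y)}dt^2+dy^2$, with $\beta$ and $\phi$ independent of $t$, and put $\eta=\beta_y-\nu_y$. Then $F=0$ and $\Xi_++\Xi_-=2\alpha^{-2}\eta\,p_1$, so $\Gamma$ is symmetric. The bulk equations are 5-dimensional Klein-Gordon equations with the potential matrix
\begin{equation}
\frac{k^2}{\alpha^2}+\alpha^4{\cal M}+2\Phi_y\Phi_y^T-2(\nabla_y+\nu_y)\frac{\eta\,\Phi_y\Phi_y^T}{\cal D}.
\label{static}
\end{equation}
For one canonical scalar, the background obeys
\begin{gather*}
{\cal D}=k^2/\alpha^2-3\beta_y\eta,\qquad \eta_y=-(3\beta_y+\nu_y)\eta,\\
\beta_{yy}=-\beta_y\eta-\tfrac13\phi_y^2,\qquad \phi_{yy}=U_\phi-(3\beta_y+\nu_y)\phi_y .
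\end{gather*}
The off-diagonal entry of (\ref{static}) then becomes
\begin{equation}
\sqrt{\frac23}\,\frac{k^2}{\alpha^2{\cal D}^2}
\left[-2{\cal D}U_\phi+\frac{6k^2}{\alpha^2}\beta_y\phi_y+2\eta\,\phi_y(\phi_y^2-3\beta_y^2)\right].
\end{equation}
This is $W^{(0)}_{0,2}$ in Eq.~(3.14) of~\cite{JRR}, for three flat dimensions, no gauge field, unit kinetic normalization and their potential equal to $2U$. The symmetry of the potential matrix observed there follows here from the action, for any number of scalars.

\section{Brane Inflation and the Born-again Braneworld}

As an application, we consider an empty bulk with $U=-6/\ell^2$ and $W={\cal C}/\alpha^4$. The condition (\ref{cond}) becomes
\begin{equation}
{\cal N}\equiv k^2\alpha^2+6{\cal C}\neq0 .
\end{equation}
Since $m\neq0$, we may replace (\ref{gauge}) by $\hat Y=0$. The derivation of (\ref{Lb}) did not use the form of $\hat Y$, and $Z$ is unchanged because $F=0$. We work from (\ref{L2}) in this gauge.

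Put $\beta_a=\nabla_a\beta$ and $\hat W=W/\alpha^4$. Equation (\ref{bg}) gives $\Sigma_{ab}=2\sqrt6\,(\hat W\eta_{ab}-\beta_a\beta_b)$. With $v_a=\Pi_a+2\beta_aZ$, the equation for $\theta$ is
\[
m\,(\tr\theta\ \delta^a_b-\theta^a{}_b)=2\sqrt6\,\hat WZ\,\delta^a_b-v^ap_b .
\]
It implies $p_b\theta^b{}_a=12\hat W\beta_aZ/m$, and hence $v_a=\nabla_a({\cal N}Z)/{\cal N}$. Substituting into (\ref{L2}), we obtain
\[
{\cal L}=-\tfrac12v^av_a+\beta^a\nabla_aZ^2-\Big(4\beta^a\beta_a+\tfrac43V+\frac{k^2}{2r^2}+\frac{24\hat W^2}{m}\Big)Z^2 .
\]
We integrate the second term by parts, using $\nabla_a(r\beta^a)=-\frac23rV$. The surface term $r\beta_nZ^2$ cancels the $Z^2$ term of (\ref{Lb}), which becomes
\begin{align*}
L_{\rm b}={}&\delta\pi_i\,\delta\dot\chi^i-{\cal H}_2\big|_{Q=0}
+r\Big[\sqrt{\tfrac23}\,(m-6\hat W)\,\zeta Z\\
&\qquad+\big(2m\beta_n-6\hat W\beta_n-\tfrac12m{\cal K}\big)\zeta^2+\tfrac32\beta_n\Lambda^2\Big].
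\end{align*}

Let $\tau$ be cosmic time on the brane, and write $\chi_\tau^2=\gamma_{ij}\partial_\tau\chi^i\partial_\tau\chi^j$. Then (\ref{jc}) gives $3\alpha^2\beta_n=\rho$ and $\alpha^2{\cal K}=\rho-\chi_\tau^2$. Also $m\zeta=\varrho=\delta\rho_c/\alpha^2$, where $\delta\rho_c$ is the comoving density perturbation. In terms of ${\cal Z}={\cal N}Z$, the exact action is
\begin{align}
S^{(2)}={}&-\frac12\int d^2x\sqrt{-q}\,\frac{\alpha^3}{{\cal N}^2}
\left[(\partial{\cal Z})^2+\frac{k^2}{\alpha^2}\Big(1-\frac{8{\cal C}}{\cal N}\Big){\cal Z}^2\right]\nonumber\\
&+\sum_{\oplus,\ominus}\int d\tau\,\bigg\{L_{\rm test}
+\alpha^3\bigg[\sqrt{\frac23}\,\frac{k^2\alpha^2}{{\cal N}^2}\,{\cal Z}\,\delta\rho_c+\frac\rho2\Lambda^2\nonumber\\
&\qquad\qquad+\frac{\alpha^4}{6{\cal N}}\Big(\rho+3\chi_\tau^2-\frac{12{\cal C}\rho}{\cal N}\Big)\delta\rho_c^2\bigg]\bigg\}.
\label{empty}
\end{align}
Here $L_{\rm test}$ is the second order Lagrangian of $(\delta\chi,\delta\pi)$ on the unperturbed brane. The remaining brane terms give the gravitational backreaction to all orders in slow roll.

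The first line of (\ref{empty}) is, up to a constant rescaling of ${\cal Z}$, Eq.~(3.10) of~\cite{He}, which yields the Kodama-Ishibashi equation~\cite{KI}. The boundary condition, with the 5-dimensional unit normal, is
\begin{equation}
\partial_n{\cal Z}=\sqrt{2/3}\ k^2\alpha^2\,\delta\rho_c .
\label{bc}
\end{equation}
For ${\cal C}=0$, Mukohyama's variable is $\sqrt6\,\alpha^3Z/k^2$, and (\ref{bc}) agrees with Eqs.~(81) and (82) of~\cite{YK}. On the positive tension brane at low energies, $\rho\simeq3/\ell$. The last term in the bracket then becomes the Newtonian self-interaction $2\pi G_N\alpha^2\delta\rho_c^2/k^2$, with $8\pi G_N=2/\ell$ in our normalization.

In the born-again background~\cite{KSS}, the branes carry only vacuum energy. The whole scalar sector is then the first line of (\ref{empty}), with $\partial_n{\cal Z}=0$ on both branes. This holds for arbitrary tensions and relative velocity, as long as the branes are separated and ${\cal N}\ne0$. It does not provide a matching rule at the collision itself.

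\section{Conclusion}

We have reduced the scalar perturbations of the two-brane system to their physical degrees of freedom without the gradient expansion. The result, (\ref{main}) and (\ref{Lb}), is local in $t$ and $y$, has canonical bulk kinetic terms, and keeps the full KK tower. It applies to bulk and brane inflation at any energy for which (\ref{S5}) is valid. Since it is the original action evaluated on the constraints, it also fixes the normalization of the quantum fluctuations.

The construction requires flat spatial sections and $k\neq0$. Its variables fail where $\Delta=0$, which needs both $6W=-k^2/\alpha^2$ and parallel gradients of all background fields. We have not computed primordial spectra. For a given model, this now amounts to solving $N+1$ wave equations on an interval, coupled to ordinary differential equations at its ends.

\end{document}
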